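\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{NaC}{Notation and Conventions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\gr}{gr}

\title[Compactifications of $\A^3$ in arbitrary characteristic]{Compactifications of the affine 3-space with Picard number one in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

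\begin{document}

\begin{abstract}
Hirzebruch's problem on compactifications of affine space with second Betti number one has been solved for complex projective $3$-folds. We determine the families of ambient spaces over an algebraically closed field of any characteristic. A smooth projective $3$-fold of Picard number one which contains $\A^3$, or a variety stably isomorphic to $\A^3$, is the projective space, the quadric, the quintic del Pezzo $3$-fold or a prime Fano $3$-fold of genus $12$. Each of the four types occurs in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge 0$. One of the problems in F.\,Hirzebruch's list \cite{Hi} asks for the smooth compactifications of $\C^n$ whose second Betti number is one. For projective $3$-folds it was solved in a series of papers by M.\,Furushima, N.\,Nakayama, Th.\,Peternell, Yu.\,Prokhorov and M.\,Schneider, among them \cite{Fu86,PS,Pe,FN,Pr,Fu93}. The ambient space is a Fano $3$-fold of Picard number one, and exactly four of the seventeen families occur. The same list is obtained when $\C^3$ is replaced by a contractible affine $3$-fold in a Fano $3$-fold \cite[Corollary 2.1]{Ki}.

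The classification of Fano $3$-folds is now available in positive characteristic, by work of G.\,Megyesi \cite{Me} and H.\,Tanaka \cite{Ta}, and T.\,Kawakami and Tanaka have shown that they all lift to characteristic zero \cite{KT}. There is, however, no reason for an open embedding of $\A^3$ to lift. Moreover, the complex proofs use the integral singular cohomology of the boundary, and $\ell$-adic cohomology gives no substitute for this at the prime $p$. To our knowledge, the following problem has remained open for every $p>0$.

\begin{prob}\label{prob:main}
Determine the families of Fano $3$-folds of Picard number one over $k$ which have a member containing $\A^3$ as an open subset.
\end{prob}

We solve it with no restriction on $p$.

\begin{thm}\label{thm:main}\
\begin{enumerate}
\item[\textup{(1)}] Let $X$ be a smooth projective $3$-fold over $k$ of Picard number one. Suppose that $X$ has an open subset $U$ with $U\times\A^N\cong\A^{N+3}$ for some $N\ge 0$. Then $b_3(X)=0$, and $X$ is one of the following:
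\begin{enumerate}
\item[\textup{(A)}] the projective space $\P^3$;
\item[\textup{(B)}] a smooth quadric in $\P^4$;
\item[\textup{(C)}] a quintic del Pezzo $3$-fold, i.e.\ a Fano $3$-fold of index two with $(-K_X)^3=40$;
\item[\textup{(D)}] a prime Fano $3$-fold of genus $12$, i.e.\ a Fano $3$-fold of index one with $(-K_X)^3=22$.
\end{enumerate}
\item[\textup{(2)}] For every $k$ and each of the types \textup{(A)--(D)}, some $3$-fold of that type contains $\A^3$ as an open subset.
\end{enumerate}
\end{thm}

\begin{rem}
(1) When $p>0$, the hypothesis on $U$ is strictly weaker than $U\cong\A^3$, by N.\,Gupta's counterexamples to cancellation \cite{Gu}.

(2) Over $\C$, Furushima \cite{Fu93} also determined the boundary divisors and the members of the family (D) which occur. We do not prove this finer classification for $p>0$. Theorem \ref{thm:main} concerns the families.
\end{rem}

Let us outline the proof of (1), which does not use the complex result. Put $D=X\setminus U$ and suppose that $b_3(X)>0$. As in \cite{PS,Pe}, a comparison of the cohomology of $X$ and $D$ shows that $D$ is birationally ruled over a curve of genus $b_3(X)/2$. A numerical argument reduces us to the case where $X$ has index one and a general fibre $f$ of the ruling has degree at most two. We then blow up points and rational curves in $X$, and show that the strict transform $D'$ of $D$ satisfies $D'\cdot f=\pm1$. This is the main step. The number $D'\cdot f$ is an eigenvalue of an incidence correspondence of the kind studied by Clemens and Griffiths \cite{CG}, and $\ell$-adic cohomology would control it only up to a power of $p$. We remove this ambiguity by inverting the correspondence with an integral decomposition of the diagonal, a method which goes back to Bloch and Srinivas \cite{BS} and was applied to intermediate Jacobians by Voisin \cite{Vo}. The equality $D'\cdot f=\pm1$ leaves only a few possible singularities of $D$, and each of them leads to a contradiction.

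In \S\ref{sec:pre} we collect what we need on Fano $3$-folds, surfaces and \'etale cohomology. In \S\ref{sec:boundary} we study the boundary divisor and decompose the diagonal. In \S\ref{sec:const} we give examples by equations which are valid in all characteristics, and so prove Theorem \ref{thm:main} (2). In \S\ref{sec:excl} we prove Theorem \ref{thm:main} (1).

\begin{NaC}
Fano $3$-folds are smooth, and algebraic cycles have integer coefficients. A curve is \emph{rational} if its normalization is $\P^1$. We fix a prime $\ell\ne p$ and write:
\begin{itemize}
\item $H^n(T)$: the \'etale cohomology with coefficients in $\Q_\ell$. Tate twists are omitted.
\item $b_n(T)$: the dimension of $H^n(T)$.
\item $\CH_n(T)$: the Chow group of $n$-cycles.
\item $\delta_T$: the diagonal in $T\times T$.
\item $p_a(c)$: the arithmetic genus of a curve $c$.
\end{itemize}
\end{NaC}

\section{Preliminaries}\label{sec:pre}

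\subsection{Fano 3-folds of Picard number one}

\begin{thm}[cf.\ \cite{IP,Me,KT}]\label{thm:fano}
Let $X$ be a Fano $3$-fold with $\Pic X=\Z H$ and $-K_X\sim rH$, where $H$ is ample. Put $q=b_3(X)/2$.
\begin{enumerate}
\item[\textup{(1)}] If $q=0$, then $X$ is of one of the types \textup{(A)--(D)}. Otherwise $q\ge2$.
\item[\textup{(2)}] If $r=1$ and $q>0$, then $H^3\le 18$.
\item[\textup{(3)}] If $r=1$ and $H^3=18$, then $X$ contains a curve of $H$-degree one.
\end{enumerate}
\end{thm}

\begin{proof}
If $r\ge3$, then $X$ is $\P^3$ or a quadric \cite{IP,Me}. For $p=0$, the remaining invariants are listed in \cite[\S12.2]{IP}:
\[
\begin{array}{c|ccccc|cccccccccc}
 &\multicolumn{5}{c|}{r=2}&\multicolumn{10}{c}{r=1}\\ \hline
H^3&1&2&3&4&5&2&4&6&8&10&12&14&16&18&22\\
q&21&10&5&2&0&52&30&20&14&10&7&5&3&2&0
\end{array}
\]
In this case (3) is Shokurov's theorem on the existence of lines \cite[\S4.4]{IP}.

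For $p>0$, the $3$-fold $X$ lifts to the Witt vectors with the same Hodge numbers \cite[Theorems A and D of Part I]{KT}. In particular $H^2(X,\mathcal O_X)=0$, so $H$ lifts. The geometric generic fibre is thus a Fano $3$-fold of Picard number one with the same $r$, $H^3$ and $q$. A line on it specializes to a curve of degree one on $X$.
\end{proof}

\subsection{Surfaces}\label{sec:surf}
Let $g\colon M\to S$ be a birational morphism from a smooth projective surface to an integral Gorenstein surface. The canonical identification of $\omega_M$ with $g^*\omega_S$ at the generic point defines a divisor $\Delta_g$ with $\omega_M(\Delta_g)=g^*\omega_S$. We use the following standard facts.
\begin{itemize}
\item[(S1)] If $g$ does not contract a curve $c$, then the coefficient of $c$ in $\Delta_g$ is its coefficient in the conductor. It is non-negative, and it is zero if and only if $S$ is regular at the generic point of $g(c)$.
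\item[(S2)] If $M$ is the minimal resolution of the normalization of $S$, then $\Delta_g$ is effective. This follows from (S1) and the negativity lemma.
\item[(S3)] Let $c\subset M$ be a curve. Blow up the centre of $c$ on $S$, then its centre on the new surface, and so on. After finitely many steps the centre is birational to $c$. This is Zariski's lemma \cite[Lemma 2.45]{KM}.
\end{itemize}
Here the \emph{centre} of $c$ on a birational model of $M$ is the closure of the image of the generic point of $c$.

The next lemma is a classical computation.

\begin{lem}\label{lem:ruled}
Let $M$ be obtained from a $\P^1$-bundle over a smooth projective curve of genus $q$ by $t$ blow-ups of points. Let $\varepsilon_1,\dots,\varepsilon_t$ be the total transforms of the exceptional curves, $f$ a general fibre and $L$ a nef divisor. Put $e=L\cdot f$ and $m_s=L\cdot\varepsilon_s$. Then $0\le m_s\le e$, and
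\[
L^2=-e\,(L\cdot K_M)+2e^2(q-1)+\sum_{s=1}^t m_s(e-m_s).
\]
\end{lem}

\begin{proof}
Both $\varepsilon_s$ and $f-\varepsilon_s$ are numerically equivalent to effective divisors, so $0\le m_s\le e$. The class $2L+eK_M$ is orthogonal to $f$, hence is a rational combination of $f$ and the $\varepsilon_s$. Its degree on $\varepsilon_s$ is $2m_s-e$. Therefore
\[
(2L+eK_M)^2=-\sum_{s=1}^t(2m_s-e)^2.
\]
Expand the left-hand side and substitute $K_M^2=8(1-q)-t$.
\end{proof}

\subsection{Cohomology of varieties}
Any finite diagram of varieties over $k$ descends to a finitely generated field. Hence its cohomology groups carry weight filtrations, and the graded pieces $\gr_w$ are exact functors \cite{De}. We need the following facts.
\begin{itemize}
\item[(H1)] If $T$ is smooth and projective, then $H^n(T)$ is pure of weight $n$.
\item[(H2)] If $T$ is projective of dimension at most one, then $H^2(T)$ is pure of weight two. The group $\gr_1H^1(T)$ is the direct sum of the $H^1$ of the normalizations of the components of $T$.
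\item[(H3)] Let $\Gamma$ be a smooth projective curve. A divisor on $\Gamma\times\Gamma$ acts on $H^1(\Gamma)$ through an endomorphism of the Jacobian. The eigenvalues of this action are therefore algebraic integers \cite[\S19]{Mu}.
\end{itemize}

\section{The boundary divisor}\label{sec:boundary}

In this section $X$ and $U$ are as in Theorem \ref{thm:main} (1), and $D=X\setminus U$ has the reduced structure.

\begin{lem}\label{lem:basic}\
\begin{enumerate}
\item[\textup{(1)}] $D$ is an ample prime divisor, $\Pic X=\Z D$, and $X$ is Fano.
\item[\textup{(2)}] The restriction $H^n(X)\to H^n(D)$ is bijective for $n\le4$. Moreover $b_1(D)=0$ and $b_2(D)=1$.
\item[\textup{(3)}] For every variety $T$ and every $n\in\Z$, the flat pullback $\CH_n(T)\to\CH_{n+3}(T\times U)$ is bijective. In particular, $\CH_1(D)\to\CH_1(X)$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The variety $U$ is affine, has trivial Picard group and has only constant units. Thus $D$ is a divisor whose components form a basis of $\Pic X$. As the Picard number is one, $D$ is prime and ample. Since $X\times\P^N$ is rational, it has no non-zero regular $3$-form. Hence $K_X$ is not effective, and so it is a negative multiple of $D$.

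(2) We have $H^n_c(U)=0$ for $n\ne6$. The exact sequence for cohomology with compact supports gives the first assertion, and also $b_5(X)=0$ and $b_4(X)=b_4(D)=1$. Now apply Poincar\'e duality on $X$.

(3) The pullbacks from $T$ and from $T\times U$ to $T\times U\times\A^N\cong T\times\A^{N+3}$ are both bijective \cite[Theorem 3.3]{Ful}. This proves the first assertion. It gives $\CH_1(U)=0$, and the second assertion follows from the localization sequence.
\end{proof}

\begin{nota}\label{no:boundary}
We use the following notation here and in \S\ref{sec:excl}.
\begin{itemize}
\item $H$: the class of $D$. We write $-K_X\sim rH$ and $q=b_3(X)/2$.
\item $g\colon M\to D$: the minimal resolution of the normalization.
\item $i\colon M\to X$: the induced morphism, and $L=i^*H$.
\item $\Sigma=\Sing D$, $\wt\Sigma=g^{-1}(\Sigma)$ and $\Delta=\Delta_g$.
\end{itemize}
\end{nota}

The divisor $L$ is nef with $L^2=H^3$, and $\Delta$ is effective and supported in $\wt\Sigma$. By adjunction,
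\begin{equation}\label{eq:adj}
-K_M\sim(r-1)L+\Delta .
\end{equation}

\begin{lem}\label{lem:rational}
Every curve $c\subset\wt\Sigma$ which is not a component of $\Delta$ is a rational curve contracted by $g$.
\end{lem}

\begin{proof}
By (S1), $c$ is contracted. So $c^2<0$ and $K_M\cdot c=-\Delta\cdot c\le0$, which gives $p_a(c)=0$.
\end{proof}

\begin{prop}\label{prop:coh}\
\begin{enumerate}
\item[\textup{(1)}] The maps $i^*\colon H^3(X)\to H^3(M)$ and $i_*\colon H^1(M)\to H^3(X)$ are bijective. In particular, $b_1(M)=2q$.
\item[\textup{(2)}] There is an injection $H^1(M)\oplus\gr_1H^1(\Sigma)\to\gr_1H^1(\wt\Sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
As $g$ is an isomorphism over $D\setminus\Sigma$, there is an exact sequence
\[
\cdots\to H^n(D)\to H^n(M)\oplus H^n(\Sigma)\to H^n(\wt\Sigma)\to H^{n+1}(D)\to\cdots .
\]
Since $H^1(D)=0$, we get (2). The map $H^3(D)\to H^3(M)$ is surjective, and its kernel has weight two by (H2). On the other hand $H^3(D)\cong H^3(X)$ is pure of weight three. Hence $i^*$ is bijective, and so is its dual $i_*$.
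\end{proof}

The next proposition is an integral refinement of Proposition \ref{prop:coh} (1).

\begin{prop}\label{prop:diag}
There is a divisor $\Theta$ on $M\times M$ whose action $\Theta_*\colon H^3(M)\to H^1(M)$ satisfies $i_*\circ\Theta_*\circ i^*=\mathrm{id}$ on $H^3(X)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:basic} (3), the restriction of $\delta_X$ to $U\times X$ is rationally equivalent to $U\times z$ for a $0$-cycle $z$ on $X$. So $\delta_X-X\times z$ is rationally equivalent to a cycle on $D\times X$. By the same lemma, the restriction of this cycle to $D\times U$ is rationally equivalent to $z'\times U$ for a $0$-cycle $z'$ on $D$. We obtain
\[
\delta_X=X\times z+z'\times X+\Theta_0\quad\text{in }\CH_3(X\times X),
\]
where $\Theta_0$ is a $3$-cycle on $D\times D$.

A component of $\Theta_0$ contained in $\Sigma\times D$ or in $D\times\Sigma$ is the product of $D$ and a curve. A product of two algebraic cycles acts as zero on odd cohomology. This applies to these components, and also to $X\times z$ and $z'\times X$. Every other component of $\Theta_0$ meets $(D\setminus\Sigma)^2$, so it is the birational image of a prime divisor on $M\times M$. Let $\Theta$ be the sum of these prime divisors, with the coefficients they have in $\Theta_0$. Then $(i\times i)_*\Theta$ acts on $H^3(X)$ as the identity.
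\end{proof}

\begin{prop}\label{prop:ruled}
Suppose that $q>0$. Then $q\ge2$, and $M$ is obtained by blow-ups from a $\P^1$-bundle over a smooth projective curve $\Gamma$ of genus $q$.
\end{prop}

\begin{proof}
We have $q\ge2$ by Theorem \ref{thm:fano}, so $b_1(M)=2q\ge4$. If $r\ge2$ or $\Delta\ne0$, then $K_M$ has negative degree on an ample divisor by \eqref{eq:adj}, and the assertion follows from the classification of surfaces.

Otherwise $K_M\sim0$, and $M$ is an abelian surface because $b_1(M)\ge4$ \cite{BM}. By Lemma \ref{lem:rational}, $\wt\Sigma$ then contains no curve. So $D$ is a hypersurface with isolated singularities, hence normal, and $M=D$. This contradicts $b_2(D)=1$.
\end{proof}

\section{Construction of examples}\label{sec:const}

\subsection{The types (A), (B) and (C)}
The type (A) is clear. The quadric $\{x_0x_4=x_1x_3+x_2^2\}\subset\P^4$ is smooth in every characteristic, and its open subset $\{x_0\ne0\}$ is $\A^3$.

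By \cite[\S2.2]{IKTT}, the equations
\begin{equation}\label{eq:V5}
\begin{gathered}
a_0a_4-a_1a_3+a_2^2=a_0a_5-a_1a_4+a_2a_3=a_0a_6-a_2a_4+a_3^2=0,\\
a_1a_6-a_2a_5+a_3a_4=a_2a_6-a_3a_5+a_4^2=0
\end{gathered}
\end{equation}
define a $3$-fold $W\subset\P^6$ of type (C) over any field, and the hyperplane class $A$ generates $\Pic W$. Let $S=W\cap\{a_0=0\}$, which is a prime divisor. Where $a_0=1$, the first three equations express $a_4,a_5,a_6$ as polynomials in $a_1,a_2,a_3$. So $W\setminus S$ is a closed subvariety of $\A^3$ of dimension three, that is, $W\setminus S\cong\A^3$.

\subsection{The type (D)}
We reverse the double projection from a line. This is how examples are obtained over $\C$ \cite{FN,Fu93}, and the same link is studied in positive characteristic in \cite[\S4]{IKTT}. We verify the case we need directly.

\begin{prop}\label{prop:V22}
There is a $3$-fold of type \textup{(D)} over $k$ which contains $\A^3$ as an open subset.
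\end{prop}

\begin{proof}
Let $Z$ be the closure of the image of
\[
t\longmapsto[\,0:t:t^2:t^3:t^4:t^5+t^4+1:t^5+t\,].
\]
Substitution in \eqref{eq:V5} shows that $Z\subset S$. The six non-zero entries form a basis of the polynomials of degree at most five, so $Z$ is a rational normal quintic. Where $a_1=1$, the equations of $S$ express $a_3,a_4,a_6$ in terms of $a_2,a_5$. Hence $S$ is smooth at the general point of $Z$.

Let $V\to W$ be the blow-up along $Z$, with exceptional divisor $G$, and let $S'\sim A-G$ be the strict transform of $S$. Since $Z$ is cut out by quadrics, $-K_V\sim2A-G$ is base point free. From $A^3=5$, $A^2\cdot G=0$, $A\cdot G^2=-5$ and $G^3=-8$ we get
\begin{equation}\label{eq:numbers}
(-K_V)^3=18,\qquad K_V^2\cdot S'=3,\qquad -K_V\cdot S'^2=-2 .
\end{equation}
If $c$ is a curve with $K_V\cdot c=0$, then $A\cdot c>0$ and $S'\cdot c=-A\cdot c<0$. So all such curves lie in $S'$, and they are finite in number because $K_V^2\cdot S'>0$.

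Let $V^+$ be the flop of these curves, or $V^+=V$ if there are none. The flop exists and is a smooth projective $3$-fold (see \cite{Tflop} for $p>0$). Let $S^+\subset V^+$ be the strict transform of $S'$. A general anticanonical divisor avoids the flopping curves, so \eqref{eq:numbers} also holds for $(V^+,S^+)$.

The cone of curves of $V^+$ has two extremal rays. One is spanned by a flopped curve, or by a fibre of $G\to Z$ if $V^+=V$, and $S^+$ is positive on it. The other ray $R$ is $K_{V^+}$-negative. By the last equality in \eqref{eq:numbers}, $S^+$ is not nef, so $S^+\cdot R<0$. We now apply the classification of extremal contractions of smooth $3$-folds, which holds in all characteristics \cite{Ko}. If $S^+$ were contracted to a point, then $K_{V^+}^2\cdot S^+$ would be $1$, $2$ or $4$. Hence the contraction $\varphi\colon V^+\to X$ of $R$ is the blow-up of a smooth curve in a smooth projective $3$-fold $X$ of Picard number one.

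Since $-\varphi^*K_X\sim-K_{V^+}+S^+$ and $(\varphi^*K_X)^2\cdot S^+=0$, we have
\[
(-K_X)^3=(-K_{V^+}+S^+)^2\cdot(-K_{V^+})=18+6-2=22 .
\]
So $X$ is Fano, and its index is one because $22$ is cube-free. Finally, $W\setminus S\cong V\setminus(S'\cup G)$ is disjoint from $S'$ and from the flopping curves. Thus it embeds in $X$ as an open subset.
\end{proof}

This proves Theorem \ref{thm:main} (2).

\section{Exclusion of Fano 3-folds with $b_3>0$}\label{sec:excl}

We return to Notation \ref{no:boundary}. By Theorem \ref{thm:fano} (1), it remains to show that $q=0$. We assume that $q>0$ and derive a contradiction. Let $\pi\colon M\to\Gamma$ be the fibration given by Proposition \ref{prop:ruled}, let $f$ be a general fibre, and put $e=L\cdot f\ge1$. By Lemma \ref{lem:ruled} and \eqref{eq:adj},
\begin{equation}\label{eq:degree}
H^3=e(r-1)H^3+e\,(L\cdot\Delta)+2e^2(q-1)+\sum_s m_s(e-m_s).
\end{equation}
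All terms on the right are non-negative, and the third is positive. Hence $r=1$, and $\Delta\sim-K_M$.

\subsection{The ruling of the boundary}

\begin{lem}\label{lem:section}\
\begin{enumerate}
\item[\textup{(1)}] There is a section $\sigma$ of $\pi$ whose coefficient in $\Delta$ is two. Every other curve in $\wt\Sigma$ is rational and lies in a fibre of $\pi$.
\item[\textup{(2)}] The image $i(\sigma)$ is a point or a rational curve.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $c$ be a component of $\Delta$ which dominates $\Gamma$. Then $p_a(c)\ge q\ge2$. If its coefficient were one, we would have $2p_a(c)-2=-(\Delta-c)\cdot c\le0$. So the coefficient is at least two. As $\Delta\cdot f=2$, there is exactly one such component $\sigma$, its coefficient is two, and $\sigma\cdot f=1$. The other components of $\Delta$ lie in fibres and hence are rational. The remaining curves in $\wt\Sigma$ are rational by Lemma \ref{lem:rational}, and hence lie in fibres.

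(2) By (1) and (H2), $\gr_1H^1(\wt\Sigma)$ has dimension $2q=b_1(M)$. Proposition \ref{prop:coh} (2) gives $\gr_1H^1(\Sigma)=0$. So every curve in $\Sigma$ is rational.
\end{proof}

\begin{lem}\label{lem:e}
Either $e=1$, or $e=2$ and $L\cdot\Delta\le5$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:fano} (2) and \eqref{eq:degree}, we have $18\ge e\,(L\cdot\Delta)+2e^2$. So we only have to exclude $e=3$. In that case $H^3=18$, $L\cdot\Delta=0$ and every $m_s$ is $0$ or $3$.

The classes of $\sigma$, $f$ and the $\varepsilon_s$ generate the group of divisors on $M$ modulo numerical equivalence. Since $L\cdot\sigma=0$, the $L$-degree of every curve on $M$ is divisible by three. By $L\cdot\Delta=0$ and Lemma \ref{lem:rational}, the set $\Sigma$ is finite, so every curve in $D$ is the birational image of a curve in $M$. By Lemma \ref{lem:basic} (3), the $H$-degree of every curve in $X$ is then divisible by three. This contradicts Theorem \ref{thm:fano} (3).
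\end{proof}

\subsection{Blow-ups along the centre of the section}
We construct smooth projective $3$-folds $X_0=X,X_1,X_2,\dots$ as follows. Let $D_a\subset X_a$ be the strict transform of $D$, and $C_a\subset D_a$ the centre of $\sigma$.
\begin{itemize}
\item If $C_a$ is a non-rational curve, we stop.
\item If $C_a$ is a point, $X_{a+1}\to X_a$ is its blow-up.
\item If $C_a$ is a rational curve, we first blow up points on it until its strict transform is smooth, and call these blow-ups \emph{auxiliary}. We then blow up the strict transform to obtain $X_{a+1}$.
\end{itemize}
The auxiliary blow-ups change nothing at the generic point of $C_a$. Since $\sigma$ has genus $q$, the process stops by (S3), say at $X_n$. By Lemma \ref{lem:section} (2), we have $n\ge1$.

\begin{nota}\label{no:tower}
We put $Y=X_n$, $D'=D_n$ and $C'=C_n$, and we write:
\begin{itemize}
\item $h\colon Y\to X$: the composite of the blow-ups.
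\item $\rho\colon M'\to M$: a sequence of blow-ups of points such that the induced map $j\colon M'\to Y$ is a morphism. We put $\pi'=\pi\circ\rho$, and keep the names $\sigma$ and $f$ for the strict transforms on $M'$.
\item $\mu_a$, for $0\le a<n$: the multiplicity of $D_a$ along $C_a$.
\item $\nu_a\ge1$, for $0\le a<n$: the coefficient of $\sigma$ in the pullback to $M'$ of the exceptional divisor of the last blow-up in $X_{a+1}\to X_a$.
\item $\lambda=j^*D'\cdot f$.
\end{itemize}
\end{nota}

\begin{lem}\label{lem:lambda}
We have $\lambda=e-\sum_{a=0}^{n-1}\mu_a\nu_a$, and $\mu_a\ge2$ for all $a<n$.
\end{lem}

\begin{proof}
Every blow-up takes place over $\Sigma$. So the pullback to $M'$ of each exceptional divisor is supported in $\rho^{-1}(\wt\Sigma)$. By Lemma \ref{lem:section} (1), its degree on $f$ is the coefficient of $\sigma$ in it. This coefficient is zero for the auxiliary blow-ups, and the formula follows.

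Suppose that $\mu_a=1$, so that $D_a$ is regular at the generic point of $C_a$. If $C_a$ is a rational curve, then $\sigma$ is birational to it. If $C_a$ is a point, then $\sigma$ is an exceptional curve over a smooth point of a surface. In both cases $\sigma$ is rational, which is false.
\end{proof}

\subsection{The incidence correspondence}
Consider the endomorphism
\[
\tau\colon H^1(\Gamma)\xrightarrow{\ \pi^*\ }H^1(M)\xrightarrow{\ i_*\ }H^3(X)\xrightarrow{\ i^*\ }H^3(M)\xrightarrow{\ \pi_*\ }H^1(\Gamma).
\]
All four maps are bijective, by Propositions \ref{prop:coh} and \ref{prop:ruled}.

\begin{lem}\label{lem:inverse}
The eigenvalues of $\tau^{-1}$ are algebraic integers.
\end{lem}

\begin{proof}
Let $\iota\colon\Gamma\to M$ be the section with image $\sigma$. Then $\iota^*\colon H^1(M)\to H^1(\Gamma)$ is inverse to $\pi^*$, and $\iota_*\colon H^1(\Gamma)\to H^3(M)$ is inverse to $\pi_*$. By Proposition \ref{prop:diag}, $\Theta_*$ is inverse to $i^*\circ i_*$. Hence $\tau^{-1}=\iota^*\circ\Theta_*\circ\iota_*$. This is the action of the divisor class $(\iota\times\iota)^*\Theta$ on $\Gamma\times\Gamma$, so (H3) applies.
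\end{proof}

\begin{lem}\label{lem:eigen}
The integer $\lambda$ is an eigenvalue of $\tau$.
\end{lem}

\begin{proof}
The morphism $h$ is a composite of blow-ups of points and smooth rational curves. So $h^*\colon H^3(X)\to H^3(Y)$ is bijective, with inverse $h_*$. Since $h\circ j=i\circ\rho$ and $\rho_*\circ\rho^*=\mathrm{id}$, it follows that
\[
\tau=\pi'_*\circ j^*\circ j_*\circ\pi'^* .
\]
Let $B$ be the normalization of $C'$, and let $u\colon\Gamma\cong\sigma\to B$ be the finite morphism induced by $j$. It may be inseparable. The map $u_*\circ\tau\colon H^1(\Gamma)\to H^1(B)$ is the action of
\[
\Xi=\bigl(\pi'\times(u\circ\pi')\bigr)_*\,(j\times j)^*\delta_Y\ \in\ \CH_1(\Gamma\times B).
\]
By the refined Gysin construction \cite[\S8.1]{Ful}, the class $(j\times j)^*\delta_Y$ is represented by a $1$-cycle supported on $M'\times_YM'$.

Let $x\in\Gamma$ be general, and let $y,y'\in M'$ satisfy $\pi'(y)=x$ and $j(y)=j(y')$. We claim that $u(\pi'(y'))=u(x)$. If $y\notin\sigma$, then $y$ lies over $D\setminus\Sigma$ by Lemma \ref{lem:section} (1), and $\rho$ is an isomorphism near $y$. So $y'=y$. If $y\in\sigma$, then $j(y)$ is a general point of $C'$. The set $j^{-1}(C')$ lies in $\rho^{-1}(\wt\Sigma)$, so its components other than $\sigma$ are points or rational curves. As $C'$ is not rational, their images form a finite set, which does not contain $j(y)$. Thus $y'\in\sigma$. Since $j(y)$ is a smooth point of $C'$, the claim follows.

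By the claim, $\Xi$ is represented by a cycle supported on the union of the graph of $u$ and finitely many curves $\{x\}\times B$. The latter curves act as zero on $H^1$. The coefficient of the graph is the degree of $\Xi$ over $\Gamma$, which by the projection formula equals
\[
(j\times j)^*\delta_Y\cdot(f\times M')=j_*f\cdot j_*M'=\lambda .
\]
Hence $u_*\circ\tau=\lambda\,u_*$. The map $u_*$ is surjective because $u_*\circ u^*=\deg u$, and $H^1(B)\ne0$. So $\tau$ acts as $\lambda$ on a non-zero quotient of $H^1(\Gamma)$.
\end{proof}

\begin{prop}\label{prop:one}
We have $n=1$ and $\mu_0=e+1$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:inverse} and \ref{lem:eigen}, the integer $\lambda$ is non-zero and $\lambda^{-1}$ is an algebraic integer. So $\lambda=\pm1$. Lemmas \ref{lem:e} and \ref{lem:lambda} give $\lambda\le e-2\le0$. Hence $\lambda=-1$ and $\sum\mu_a\nu_a=e+1\le3$. Since every $\mu_a$ is at least two, we get $n=1$, $\nu_0=1$ and $\mu_0=e+1$.
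\end{proof}

\subsection{The remaining cases}
Let $E\subset Y$ be the exceptional divisor of the last blow-up. By Proposition \ref{prop:one}, the non-rational curve $C'$ is a component of $D'|_E$. We treat the two possibilities for $C_0=i(\sigma)$ in turn.

\begin{prop}\label{prop:point}
The centre $C_0$ is not a point.
\end{prop}

\begin{proof}
If it is, then $D'|_E$ is a curve of degree $\mu_0\le3$ in $E\cong\P^2$. It has a non-rational component, so it is a smooth cubic and equals $C'$. Then $D'$ is smooth along $C'$, and $\sigma$ is birational to $C'$. This gives $q=1$, whereas $q\ge2$.
\end{proof}

\begin{prop}\label{prop:curve}
The centre $C_0$ is not a rational curve.
\end{prop}

\begin{proof}
Suppose that it is. Then $E$ is a $\P^1$-bundle over $\P^1$, and $D'$ has degree $\mu_0=e+1$ on its fibres. We have
\[
K_Y+D'=h^*(K_X+D)-eE+P,
\]
where $P$ is a divisor whose image in $X$ is finite. Let $\Delta_j$ be the divisor attached to $j\colon M'\to D'$ in \S\ref{sec:surf}. Adjunction gives an equality of divisors
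\begin{equation}\label{eq:Delta}
\Delta=\rho_*\bigl(e\,j^*E-j^*P+\Delta_j\bigr).
\end{equation}

Suppose that $e=1$. Since $C'$ is not rational, it has degree at least two on the fibres of $E$. As $\mu_0=2$, it appears in $D'|_E$ with multiplicity one. So $D'$ is regular at the generic point of $C'$, and the coefficient of $\sigma$ is one in $j^*E$ and zero in $\Delta_j$. It is also zero in $j^*P$, because $i(\sigma)$ is a curve. By \eqref{eq:Delta}, the coefficient of $\sigma$ in $\Delta$ is one. This contradicts Lemma \ref{lem:section} (1).

Suppose that $e=2$. We have $\rho^*L\cdot j^*P=0$, and $\rho^*L\cdot\Delta_j\ge0$ by (S1). So \eqref{eq:Delta} gives
\[
L\cdot\Delta\ \ge\ 2\,(h^*H\cdot E\cdot D')=2\mu_0\,(H\cdot C_0)\ \ge\ 6 .
\]
This contradicts Lemma \ref{lem:e}.
\end{proof}

Propositions \ref{prop:point} and \ref{prop:curve} contradict Lemma \ref{lem:section} (2). Hence $b_3(X)=0$, and Theorem \ref{thm:main} (1) follows from Theorem \ref{thm:fano} (1).

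\end{document}
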